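\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\dist}{dist}
\def\om{\omega}\def\Om{\Omega}\def\z{\zeta}\def\e{\varepsilon}\def\g{\gamma}
\def\omg{\widehat{\omega}}

\begin{document}

\title[Harmonic conjugates and non-radial weights]{Harmonic conjugates on Bergman spaces induced by non-radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

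\begin{abstract}
We characterize the weights of bounded hyperbolic oscillation on the unit disc for which harmonic conjugation is bounded in the weighted Bergman norm. No radial symmetry, doubling property or B\'ekoll\'e--Bonami condition is assumed. For $1<p<\infty$, the M.~Riesz inequality holds for all polynomials if and only if the radial tail integral of the weight over each Carleson square factors as $|Q|^pv$, where $Q$ is a polynomial and $v$ is a Muckenhoupt $A_p$ weight, with uniform bounds on the degree and on the $A_p$ constant. The polynomial cannot be omitted, and the admissible exponents need not form an interval. For $0<p\le1$, the harmonic Bergman space is closed under conjugation if and only if the top half of each Carleson square carries a fixed proportion of its mass. As a consequence, for every $0<p<\infty$ the Hardy--Littlewood theorem holds on a bounded simply connected domain exactly when it is a John domain.
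\end{abstract}

\maketitle

\section{Introduction and main results}

Write $\H(\D)$ for the analytic functions on the unit disc $\D$, and $dA$ for normalized area measure. A weight is a positive function $\om\in L^1(\D)$, and $\om(E)=\int_E\om\,dA$. For $0<p<\infty$, put $L^p_\om=L^p(\om\,dA)$ and $A^p_\om=L^p_\om\cap\H(\D)$, and let $a^p_\om$ consist of the real harmonic functions in $L^p_\om$. For the weights considered below $a^p_\om$ is complete, and its convergence implies locally uniform convergence. By the closed graph theorem, $a^p_\om$ is therefore closed under conjugation if and only if
\begin{equation}\label{conj}
\|f\|_{A^p_\om}\le C\left(|f(0)|+\|\Real f\|_{L^p_\om}\right)
\end{equation}
for all $f\in\H(\D)$.

Hardy and Littlewood \cite{HL} proved \eqref{conj} for $\om=1$ and all $p$. If $\om$ is radial and $p>1$, it follows from the M.~Riesz theorem on concentric circles. Radial weights with $p\le1$ were studied by Pavlovi\'c and Pel\'aez \cite{PP}, and by Pel\'aez and R\"atty\"a \cite{PR1}, who obtained sharp substitutes for \eqref{conj} in terms of the tail integral $\int_r^1\om(s)\,ds$. For non-radial weights the problem is nontrivial for every $p$. Sufficient conditions of B\'ekoll\'e--Bonami type follow from the Littlewood--Paley formulas in \cite{AC,APR,PR2}, and Ferguson \cite{Fe} obtained one by a good-$\lambda$ argument. Such conditions are not necessary when $p>1$, as the radial case shows. On the circle, by contrast, the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW} gives a complete answer. Our purpose is to find its counterpart for Bergman spaces.

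We work with weights of \emph{bounded hyperbolic oscillation}, meaning that $\om(z)\le C\om(w)$ whenever the hyperbolic distance between $z$ and $w$ is at most one. This is the class used in \cite{APR}. It contains the integrable functions $(1-|z|)^\alpha|\varphi'(z)|^\tau$ with $\varphi$ conformal, and it places no doubling restriction on the masses of Carleson squares. A weaker local hypothesis is treated at the end of Section~\ref{sec:rest}.

Lengths and integrals on the circle $\T$ refer to normalized arc length, and $\av{h}_I=|I|^{-1}\int_Ih$. For an arc $I$, set
$$
S(I)=\{r\z:\z\in I,\ 1-|I|\le r<1\},\qquad T(I)=\{z\in S(I):|z|<1-|I|/2\},
$$
and define the tail integral
$$
\omg_I(\z)=2\int_{1-|I|}^1\om(r\z)\,r\,dr,\quad \z\in\T.
$$
For $1<p<\infty$, the Muckenhoupt constant of a function $v>0$ on $I$ is
$$
[v]_{A_p(I)}=\sup_{J\subset I}\av{v}_J\av{v^{1-p'}}_J^{p-1},
$$
where $J$ runs over the subarcs of $I$. The main result is the following.

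\begin{theorem}\label{th:main}
Let $1<p<\infty$ and let $\om$ be a weight of bounded hyperbolic oscillation. Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] The inequality \eqref{conj} holds for all polynomials $f$;
\item[\rm(ii)] There are $n\in\N$ and $C>0$ such that each arc $I$ with $|I|\le\frac12$ admits a nonzero polynomial $Q_I$ of degree at most $n$ with
$$
\left[\frac{\omg_I}{|Q_I|^p}\right]_{A_p(I)}\le C.
$$
\end{enumerate}
\end{theorem}

For radial weights $\omg_I$ is constant, and (ii) is trivial. The polynomial factor has no analogue in \cite{HMW}. It appears because mass inside the disc controls finitely many moments of the boundary function. Its precedents are the theorem of Helson and Sarason \cite{HS} and that of Adams \cite{Ad}, by which the Hilbert transform is bounded in $L^p(w)$ on the functions with $N$ vanishing moments if and only if $w=|Q|^pv$ with $v\in A_p$ and $\deg Q\le N$. In Theorem~\ref{th:main} the polynomial changes from square to square, and no single factorization of $\om$ is available.

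The sufficiency of (ii) is proved in Section~\ref{sec:suff}. We estimate the boundary function tested against smooth bumps. The multiples of $Q_I$ are handled by a stopping time argument, and the remaining moments are passed to a larger square with a gain. The necessity is proved in Section~\ref{sec:nec}. There we deduce a vanishing moment inequality for each $\omg_I$, and then extract the zeros of $Q_I$ one at a time with uniform bounds.

For small exponents the answer does not depend on $p$.

\begin{theorem}\label{th:small}
Let $0<p\le1$ and let $\om$ be a weight of bounded hyperbolic oscillation. Then the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $a^p_\om$ is closed under conjugation;
\item[\rm(ii)] The inequality \eqref{conj} holds for all polynomials $f$;
\item[\rm(iii)] $\om(S(I))\le C\om(T(I))$ for some $C>0$ and all arcs $I$.
\end{enumerate}
\end{theorem}

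That (iii) implies (i) is to be expected from the Littlewood--Paley formula in \cite{APR}. The new assertion is the necessity of (iii). For $p>1$ we pass from polynomials to the whole space under an additional hypothesis.

\begin{corollary}\label{co:closed}
Let $1<p<\infty$ and let $\om$ be a weight of bounded hyperbolic oscillation. Assume that the harmonic polynomials are dense in $a^p_\om$, or that
\begin{equation}\label{div}
\sum_{j=1}^\infty\ \inf_{|I|=2^{-j}}\frac{\om(T(I))}{\om(S(I))}=\infty.
\end{equation}
Then $a^p_\om$ is closed under conjugation if and only if Theorem~\ref{th:main}{\rm(ii)} holds.
\end{corollary}

Neither the polynomials $Q_I$ nor the additional hypothesis can be dispensed with. To state this, put $\om_0(z)=(1-|z|)^{-1}\big(\log\frac{e}{1-|z|}\big)^{-2}$.

\begin{theorem}\label{th:ex}
Let $1<p<\infty$.
\begin{enumerate}
\item[\rm(i)] If $\om(z)=|1-z|^\alpha\om_0(z)$ with $\alpha>0$, then $a^p_\om$ is closed under conjugation if and only if $(\alpha+1)/p\notin\N$.
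\item[\rm(ii)] There is a weight of bounded hyperbolic oscillation for which \eqref{conj} holds for all polynomials, but $a^p_\om$ is not closed under conjugation.
\end{enumerate}
\end{theorem}

Finally, a conformal map transfers our results to other domains.

\begin{corollary}\label{co:john}
Let $0<p<\infty$ and $\alpha\ge0$. Let $D\subset\mathbb C$ be a bounded simply connected domain, and put $d(w)=\dist(w,\partial D)$. The harmonic functions in $L^p(D,d^\alpha dA)$ are closed under conjugation if and only if $D$ is a John domain.
\end{corollary}

Inequalities of this type on John domains go back to Iwaniec and Nolder \cite{IN}. For $p=2$ and $\alpha=0$ this is Friedrichs' inequality, and the equivalence is known, see \cite{JK}.

The symbols $\lesssim$ and $\asymp$ indicate inequalities with constants that may depend on $p$, $\om$ and parameters already fixed. Dependence on the free parameters $N$, $\delta$ and $\e$ is always displayed.

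\section{Auxiliary results}

From now on $\om$ has bounded hyperbolic oscillation, $\|\cdot\|$ is the norm of $L^p_\om$, and $u=\Real f$. Put
$$
m(I)=\om(S(I)),\qquad t(I)=\om(T(I)),\qquad M(I)=m(I)/|I|=\av{\omg_I}_I.
$$
For a weight $W$ on $\T$ we write $W(E)=\int_EW$. The arc $\lambda I$ is concentric with $I$, and equals $\T$ if $\lambda|I|\ge1$. The $N$th ancestor of a dyadic arc $J$ is $J^{(N)}$, and we set $J^{(N)}=\T$ if there is none.

There is $\beta>0$ such that, for all arcs,
\begin{equation}\label{bho}
t(J)\lesssim\left(\frac{|J|+|L|+\dist(J,L)}{\min\{|J|,|L|\}}\right)^\beta t(L).
\end{equation}
Also $\omg_I\gtrsim t(I)/|I|$ on $I$, and $\omg_I\asymp\omg_J$ on $\T$ when $|I|\asymp|J|$. The sets $T(J)$ with $J$ dyadic partition $\D$. Replacing $\om$ by a comparable weight, we may assume that it is constant on each of them. Then, on a dyadic arc $I$,
$$
\omg_I=\sum_{J\subset I}\frac{t(J)}{|J|}\one_J,
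$$
the sum being over dyadic arcs. By \eqref{bho}, every $h\ge0$ and every arc $I$ satisfy
\begin{equation}\label{fub}
\sum_{J\text{ dyadic},\ |J|\lesssim|I|}t(J)\av{h}_{3J^{(N)}}\le C_N\int_\T h\,\omg_I.
\end{equation}

A function $F\ge0$ on the dyadic arcs is identified with the function on $\D$ that equals $F(J)$ on $T(J)$, and we put $F^*(J)=\max_{L\supset J}F(L)$. Let $U(J)$ be the supremum of $|u|$ within hyperbolic distance one of $T(J)$. The sub-mean value inequality for $|u|^p$, valid up to a constant for all $p>0$ \cite{HL,FS}, gives
\begin{equation}\label{U}
\|U\|^p=\sum_Jt(J)U(J)^p\asymp\|u\|^p.
\end{equation}

For a polynomial $R=c\prod(\z-a_j)$ of degree at most $n$, write $|R|_J=\sup_J|R|$. Then $|R|_J\asymp|c|\prod(|J|+\dist(a_j,J))$, with constants depending only on $n$. We use the following consequences without comment. Within distance $\lesssim|J|$ of $J$ we have $|R^{(j)}|\lesssim|R|_J|J|^{-j}$. On three quarters of $J$ we have $|R|\gtrsim|R|_J$. For $L\subset J$ we have $|R|_L\gtrsim(|L|/|J|)^n|R|_J$.

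The following condition will turn out to be necessary for \eqref{conj}:
\begin{equation}\label{Ainf}
\omg_I(E)\gtrsim m(I)\quad\text{whenever }E\subset I\text{ and }|E|\ge|I|/2.
\end{equation}

\begin{lemma}\label{le:Ainf}
Assume \eqref{Ainf}. Then $\sup_I[\omg_I]_{A_\sigma(I)}<\infty$ for some $\sigma>1$. In particular $m(2I)\lesssim m(I)$, and there is $\kappa>0$ such that for $E\subset I$ and $\delta>0$,
$$
\left(\frac{|E|}{|I|}\right)^\sigma\lesssim\frac{\omg_I(E)}{m(I)}\lesssim\left(\frac{|E|}{|I|}\right)^\kappa,\qquad
|\{\z\in I:\omg_I(\z)\le\delta M(I)\}|\lesssim\delta^\kappa|I|.
$$
\end{lemma}

\begin{proof}
If $J\subset I$, then $\omg_I-\omg_J$ is comparable to a constant on $J$. Hence $\omg_I(E)\gtrsim\omg_I(J)$ for $E\subset J$ with $|E|\ge|J|/2$. This is one of the standard descriptions of $A_\infty$, and the stated bounds are its usual consequences \cite[Chapter~7]{Gr}. For the doubling of $m$, use $\omg_{2I}\asymp\omg_I$.
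\end{proof}

The next result is a weighted form of the theorem of Burkholder, Gundy and Silverstein \cite{BGS}. For radial weights, see \cite[Proposition~1]{PR1}.

\begin{proposition}\label{pr:BGS}
Let $0<p<\infty$ and assume \eqref{Ainf}. Then $\|f\|\lesssim|f(0)|+\|U^*\|$ for all $f\in\H(\D)$.
\end{proposition}

\begin{proof}
Let $z_J$ be the midpoint of the inner side $(1-|J|)J$ of $S(J)$, with $z_\T=0$. The oscillation of $f$ on $\overline{T(J)}$ is $\lesssim U(J)$. Fix $j_0$, and set $F(J)=|f(z_J)|$ if $|J|\ge2^{-j_0}$ and $F(J)=0$ otherwise.

Let $\lambda>|f(0)|$, let $\e$ be small, and let $I$ be a maximal dyadic arc with $F(I)>\lambda$. Let $\mathcal L$ consist of the maximal dyadic $L\subset I$ with $F(L)>3\lambda$ and $U^*(L)\le\e\lambda$, and suppose that it is nonempty. Comparison with the parent of $I$ gives $F(I)\le\lambda+C\e\lambda$, so $I\notin\mathcal L$. Let $D$ be the union of the $T(J)$ with $L\subsetneq J\subset I$ for some $L\in\mathcal L$. Its boundary consists of the inner side of $S(I)$, the inner sides of the squares over a finite partition $\mathcal P\supset\mathcal L$ of $I$, and radial segments of total length at most $4|I|$.

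The function $h=f-f(z_I)$ satisfies $|\Real h|\le2\e\lambda$ and $|h|\lesssim\lambda$ on $\overline D$. Further, $|h|\lesssim\e\lambda$ on the inner side of $S(I)$, and $|h|\ge\lambda$ on that of $S(L)$ for $L\in\mathcal L$. Take imaginary parts in $\int_{\partial D}h^2\,dz/z=0$. The circular sides contribute $\Real h^2=2(\Real h)^2-|h|^2$, and the radial ones contribute $\Imag h^2=O(\e\lambda^2)$. Hence
$$
\lambda^2\sum_{L\in\mathcal L}|L|\le\sum_{L\in\mathcal P}\int_L|h((1-|L|)\z)|^2\lesssim\e\lambda^2|I|.
$$
By Lemma~\ref{le:Ainf}, $\sum_{\mathcal L}m(L)\le\omg_I(\bigcup_{\mathcal L}L)\lesssim\e^\kappa m(I)$. Summing over $I$ gives
$$
\om(\{F^*>3\lambda,\ U^*\le\e\lambda\})\lesssim\e^\kappa\om(\{F^*>\lambda\}),\quad\lambda>|f(0)|.
$$
Since $F^*$ is bounded, integration yields $\|F^*\|\lesssim|f(0)|+\|U^*\|$. Now let $j_0\to\infty$, and use $|f|\le|f(z_J)|+CU(J)$ on $T(J)$.
\end{proof}

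We next introduce a local version of the grand maximal function of \cite{FS}. Fix an even integer $K\ge\beta$, to be taken large. A \emph{bump for $J$ of size $b$} is a function $\phi\in C^K(\T)$ that vanishes off $3J$ and satisfies $|\phi^{(j)}|\le b|J|^{-j}$ for $0\le j\le K$. Fix bumps $0\le\eta_J\le1$ of size $\lesssim1$ with $\eta_J=1$ on $2J$. For $f\in\H(\D)$ smooth on $\overline\D$, put $g=u|_\T$ and
$$
G(J)=\sup\left\{\frac1{|J|}\left|\int_\T g\phi\right|:\phi\text{ a bump for }J\text{ of size }1\right\}.
$$
Clearly $G$ is bounded, and $G(J)\lesssim G(J^{(1)})$ for dyadic $J$. Let $\M$ be the Hardy--Littlewood maximal operator on $\T$, and let
$$
\mathcal Cg(z)=\int_\T\frac{\z+z}{\z-z}\,g(\z).
$$

\begin{lemma}\label{le:G}
Let $1<p<\infty$.
\begin{enumerate}
\item[\rm(i)] $\|G\|\lesssim\|u\|$. If $K>1/\g>0$, then $G(J)\lesssim\inf_J(\M|f|^\g)^{1/\g}$ for every arc $J$.
\item[\rm(ii)] $U^*\lesssim G^*$. Moreover, for dyadic $J$, $z\in T(J)$ and $N\in\N$,
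\begin{align*}
|u(z)|^p&\le C_N\av{|g|^p}_{3J^{(N)}}+C2^{-Np}G^*(J)^p,\\
\av{|f|^p}_J&\le C|f(z)|^p+C_N\av{|g|^p}_{3J^{(N)}}+C2^{-Np}G^*(J)^p.
\end{align*}
\item[\rm(iii)] Let $\mathcal P$ be a finite family of disjoint dyadic arcs, and let $\Psi\in C^K(\T)$ vanish off their union. If $|\Psi^{(j)}|\le b_J|J|^{-j}$ on $3J$ for $J\in\mathcal P$ and $j\le K$, then $|\int g\Psi|\lesssim\sum_{\mathcal P}b_J|J|G(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $z=e^{-y+ix}$. Let $\chi$ be smooth, equal to $1$ near $0$, and zero on $[1,\infty)$. For a bump $\phi$ of size one put
$$
\Phi(x,y)=\chi\Big(\frac{y}{|J|}\Big)\sum_{0\le j<K/2}\frac{(-1)^jy^{2j+1}}{(2j+1)!}\,\partial_x^{2j}\phi.
$$
Then $\Phi=0$ and $\Phi_y=\phi$ at $y=0$, and $|\Delta\Phi|\lesssim y^{K-1}|J|^{-K}$. Green's formula gives
\begin{equation}\label{green}
G(J)\lesssim|J|^{-K-1}\int_{S(3J)}|u(z)|(1-|z|)^{K-1}\,dA(z).
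\end{equation}
By H\"older's inequality, $G(J)^p\lesssim\sum_L(|L|/|J|)^{K+1}U(L)^p$, where $T(L)$ meets $S(3J)$. Now \eqref{bho} and \eqref{U} yield the first claim. For $z\in S(3J)$ and $\z\in J$, the Poisson majorant of $|f|^\g$ gives $|f(z)|^\g\lesssim\frac{|J|}{1-|z|}\M|f|^\g(\z)$. Inserting this in \eqref{green} proves the second.

(ii) Write $1=\eta_{J^{(N)}}+\sum_{j>N}(\eta_{J^{(j)}}-\eta_{J^{(j-1)}})$. Multiply the $j$th term by the Poisson kernel $P_z$, or by $\frac{\z+\xi}{\z-\xi}-\frac{\z+z}{\z-z}$ with $\xi\in J$. In both cases the result is a bump for $J^{(j)}$ of size $\lesssim2^{-j}/|J^{(j)}|$. These terms therefore contribute $O(2^{-N}G^*(J))$ to $u(z)$ and to $f(\xi)-f(z)$. The first term is estimated by H\"older's inequality and by the M.~Riesz theorem for $\mathcal C(g\eta_{J^{(N)}})$. The same decomposition with $N=0$, for $z$ within hyperbolic distance one of $T(J)$, gives $U(J)\lesssim G^*(J)$.

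(iii) We use the partition of unity of Harvey and Polking \cite{HP}. Order the arcs $J_i$ by decreasing length, and put $\chi_i=\eta_{J_i}\prod_{l<i}(1-\eta_{J_l})$. Then $0\le\sum\chi_i\le1$, and the sum equals $1$ on $\bigcup J_i$. A point lies in $3J_l$ for at most three arcs of each length. By Leibniz's rule, $\chi_i$ is thus a bump for $J_i$ of size $\lesssim1$, and $\Psi\chi_i$ is one of size $\lesssim b_{J_i}$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: sufficiency}\label{sec:suff}

Assume (ii). Let $|I|\le\frac12$, normalize $Q=Q_I$ by $|Q|_I=1$, and put $v=\omg_I/|Q|^p$. If $E\subset I$ and $|E|\ge|I|/2$, then $|Q|\gtrsim1$ on a subset of $E$ of measure at least $|I|/4$. Hence $\omg_I(E)\gtrsim v(I)\ge m(I)$. This proves $v(I)\asymp m(I)$, and also \eqref{Ainf}, which is trivial for long arcs. By Proposition~\ref{pr:BGS} and Lemma~\ref{le:G}(ii), it suffices to prove
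\begin{equation}\label{goal}
\|G^*\|\lesssim\|u\|
\end{equation}
for polynomials $f$. We take $K\ge2n$.

Let $\Om$ be dyadic with $|\Om|\le2^{-4}$. Let $Q=Q_{3\Om}$, normalized by $|Q|_{3\Om}=1$, and on $3\Om$ put $W=\omg_\Om$ and $v=W/|Q|^p$. Both $v$ and $v^{1-p'}$ are $A_\infty$ weights there, with uniform constants. After decreasing $\kappa$, we obtain for dyadic $J\subset3\Om$ with $|J|\le|\Om|$
\begin{equation}\label{P1}
m(J)\le|Q|_J^p\,v(J)\lesssim|Q|_J^p\left(|J|/|\Om|\right)^\kappa m(\Om).
\end{equation}
For $E\subset3\Om$, H\"older's inequality and Lemma~\ref{le:Ainf} give
\begin{equation}\label{P2}
\int_E|Q|\le W(E)^{\frac1p}\Big(\int_Ev^{1-p'}\Big)^{\frac1{p'}}
\lesssim|\Om|\Big(\frac{W(E)}{m(\Om)}\Big)^{\frac1p}\Big(\frac{|E|}{|\Om|}\Big)^{\frac\kappa{p'}}
\lesssim|\Om|\Big(\frac{W(E)}{m(\Om)}\Big)^{\frac1q}
\end{equation}
for some fixed $1<q<p$. Fix $s\in(q,p)$, and write $[h]_r^r=m(\Om)^{-1}\int_{S(3\Om)}h^r\om\,dA$.

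\begin{lemma}\label{le:local}
Let $\Psi\in C^K(\T)$ vanish off $3\Om$. Suppose that $|\Psi^{(j)}|\le|Q|_J|J|^{-j}$ on $3J$ for $j\le K$ and all dyadic $J\subset3\Om$ with $|J|\le|\Om|$. Then, for each $\e>0$,
$$
\frac1{|\Om|}\left|\int g\Psi\right|\le C_\e[G]_1+\e[G^*]_s.
$$
\end{lemma}

\begin{proof}
Put $\Gamma=[G^*]_s$, $\lambda=B\Gamma$ and $\tau_0=\delta M(\Om)$, with $B>1$ and $\delta>0$ to be chosen. In this proof all arcs are dyadic, lie in $3\Om$ and have length at most $|\Om|$. Let $V(J)=\sum_{L\supsetneq J}t(L)/|L|$, so that $\av{W}_J=V(J)+M(J)$. For $0<\tau<\tau_0$ and a large $j_0$, partition $3\Om$ into the family $\mathcal P_\tau$ of maximal arcs satisfying at least one of
$$
\text{(a) }V(J)+t(J)/|J|>\tau,\qquad\text{(b) }G(J)>\lambda,\qquad\text{(c) }|J|=2^{-j_0}.
$$
Each $J\in\mathcal P_\tau$ has $V(J)\le\tau$ and $G(J)\lesssim\lambda$. For $|J|<|\Om|$ this follows by looking at the parent. For $|J|=|\Om|$ we have $V(J)=0$ and $G(J)\lesssim\Gamma$. By Lemma~\ref{le:G}(iii), it is enough to estimate $\sum_{\mathcal P_\tau}|Q|_J|J|G(J)$ for one value of $\tau$.

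A given arc belongs to $\mathcal P_\tau$ and satisfies (a) only for $\tau$ in an interval of length $t(J)/|J|$. By averaging, we find $\tau$ for which the arcs satisfying (a) contribute at most
$$
\tau_0^{-1}\sum_Jt(J)G(J)\le\delta^{-1}|\Om|[G]_1.
$$

If $J\in\mathcal P_\tau$ and $M(J)\le\tau_0$, then $W\le4\tau_0$ on half of $J$. By Lemma~\ref{le:Ainf}, these arcs contribute $\lesssim\lambda\delta^\kappa|\Om|$.

The arcs with $M(J)>\tau_0$ that satisfy (c) have total length at most $\tau_0^{-1}\om(\{|z|\ge1-2^{-j_0}\})$. Their contribution tends to zero as $j_0\to\infty$, uniformly in $\tau$.

The remaining arcs satisfy (b) and $M(J)>V(J)$. For their union $E$ we get
$$
W(E)\le2\sum m(J)\le2\om(S(3\Om)\cap\{G^*>\lambda\})\le2B^{-s}m(\Om).
$$
By \eqref{P2}, they contribute $\lesssim\lambda\int_E|Q|\lesssim B^{1-s/q}\Gamma|\Om|$. It remains to choose $B$ large and then $\delta$ small.
\end{proof}

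We now prove \eqref{goal}. Let $N\ge2$ be large, let $I$ be dyadic with $|I|\le2^{-N-4}$, and put $\Om=I^{(N)}$. Parametrize $3\Om$ by arc length $x$. There $|Q|$ is comparable to the modulus of a polynomial in $x$ of degree at most $n$, so we may treat $Q$ as such a polynomial. Let $\nu$ be the number of its zeros within distance $|I|$ of $3I$, and let $x_1,\dots,x_\nu$ be their real parts. Let $Q_1$ be $Q$ with these linear factors removed. Then
\begin{equation}\label{Q1}
|Q|_I\asymp|I|^\nu|Q_1|_I,\qquad 1\asymp|\Om|^\nu|Q_1|_\Om.
\end{equation}
Denote by $\Z$ the family of those $I$ for which $\nu\ge1$. At most $Cn$ members of $\Z$ have the same $N$th ancestor.

Let $\phi$ be a bump for $I$ of size one. Then $\phi_1=\phi/Q_1$ is a bump for $I$ of size $\lesssim1/|Q_1|_I$. Let $R$ be its Hermite interpolation polynomial at $x_1,\dots,x_\nu$, with $R=0$ if $\nu=0$. In terms of divided differences,
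$$
\phi=\eta_\Om Q_1R+\Psi,\qquad\Psi(x)=\eta_\Om(x)\,Q_1(x)\prod_{j=1}^\nu(x-x_j)\cdot\phi_1[x_1,\dots,x_\nu,x].
$$
Newton's formula gives $|R|\lesssim2^{N(\nu-1)}/|Q_1|_I$ on $3\Om$. By \eqref{Q1}, $\eta_\Om Q_1R$ is a bump for $\Om$ of size $\lesssim2^{-N}/|Q|_I$.

The function $\Psi/C_N$ satisfies the hypothesis of Lemma~\ref{le:local}. For $j\le K-n$ this follows from Leibniz's rule. Indeed, $|Q_1\prod(x-x_j)|\le|Q|$, and the $j$th derivative of the divided difference is $\lesssim|I|^{-j}/|Q|_I\le C_N|\Om|^{-j}$. For $n\le j\le K$ we use $\Psi=\phi-\eta_\Om Q_1R$ instead. This gives $|\Psi^{(j)}|\le C_N|\Om|^{-j}$, while $|\Om|^{-j}\lesssim|Q|_J|J|^{-j}$. We conclude that
\begin{equation}\label{rec}
G(I)\le C\frac{G(\Om)}{|Q|_I}+C_{N,\e}[G]_1+C_N\e[G^*]_s,
\end{equation}
where the first term is absent if $I\notin\Z$.

Let $\M_\om h(z)$ be the supremum of the $\om$-averages of $h$ over the Carleson squares containing $z$. Since $m$ is doubling, $\M_\om$ is bounded on $L^r_\om$ for $r>1$, by the Vitali covering argument (see also \cite{PR2}). With suitable constants, put
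$$
H=C_{N,\e}\big(\|u\|+\M_\om G\big)+C_N\e\big(\M_\om(G^*)^s\big)^{1/s},\qquad h(J)=\inf_{S(J)}H.
$$
Then $G(I)\le h(I)$ for every dyadic $I\notin\Z$. For $|I|>2^{-N-4}$ this is because $G(I)\le C_N\|G\|$. For $I\in\Z$, \eqref{rec} and \eqref{P1} give
\begin{equation}\label{rec2}
m(I)G(I)^p\le C2^{-N\kappa}m(I^{(N)})G(I^{(N)})^p+Cm(I^{(N)})h(I^{(N)})^p.
\end{equation}

We claim that, for $N$ large,
\begin{equation}\label{pack}
\sum_{I\in\Z}m(I^{(N)})h(I^{(N)})^p\le C_N\|H\|^p.
\end{equation}
Build a family $\mathcal F$ starting from $\T$, the children of $L\in\mathcal F$ being the maximal dyadic $J\subset L$ with $M(J)\notin[M(L)/B,BM(L)]$. The children with small $M(J)$ have $\sum m(J)\le m(L)/B$. The others have total length at most $|L|/B$, and so $\sum m(J)\lesssim B^{-\kappa}m(L)$. For a large fixed $B$, the disjoint sets $E_L=S(L)\setminus\bigcup_{\text{children}}S(J)$ thus satisfy $\om(E_L)\ge m(L)/2$.

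If $I\in\Z$, then $|Q|_I\lesssim2^{-N}$ by \eqref{Q1}, and \eqref{P1} gives $M(I)\lesssim2^{-N(p-1)}M(I^{(N)})$. Hence $M(I)<B^{-2}M(I^{(N)})$ for large $N$, and there is $L\in\mathcal F$ with $I\subset L\subset I^{(N)}$. The term of \eqref{pack} indexed by $I$ is then at most $C_N\int_{E_L}H^p\om\,dA$. Each $L$ occurs at most $2^{N+1}$ times, and the claim follows.

The same argument with $H=1$ shows that $\Sigma=\sum_{I\in\Z}m(I)G(I)^p$ is finite. Sum \eqref{rec2} over $\Z$, using $G(I^{(N)})\le h(I^{(N)})$ when $I^{(N)}\notin\Z$. This gives $\Sigma\le Cn2^{-N\kappa}\Sigma+C_N\|H\|^p$. Fix $N$ so large that the first term can be absorbed. Since $(G^*)^p\le H^p+\sum_{I\in\Z}G(I)^p\one_{S(I)}$, Lemma~\ref{le:G}(i) now yields
$$
\|G^*\|\le C_N\|H\|\le C_{N,\e}\|u\|+C_N\e\|G^*\|.
$$
As $G^*$ is bounded, a small $\e$ gives \eqref{goal}.\hfill$\Box$

\section{Proof of Theorem~\ref{th:main}: necessity}\label{sec:nec}

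Assume that \eqref{conj} holds for polynomials. By dilation and Fatou's lemma, it then holds whenever $\Real f$ is bounded. Lemma~\ref{le:doubling} and the estimate \eqref{far} below are valid for all $0<p<\infty$.

\begin{lemma}\label{le:doubling}
$m(2I)\lesssim m(I)$ for all arcs $I$.
\end{lemma}

\begin{proof}
Let $I$ be short and centered at $1$, put $a=1-|I|$, and fix $\ell\in\N$ with $2\ell p>\beta$. For $w=z/(1-az)^2$ we have
$$
\frac{|\Imag w|}{|w|}=\frac{(1-a^2|z|^2)|\sin\arg z|}{|1-az|^2}\le2\,\frac{1-a|z|}{|1-az|}.
$$
So $f=i(|I|^2w)^\ell$ satisfies $|u|\le2\ell|f|(1-a|z|)/|1-az|$. Apply \eqref{conj}, and absorb the region where this factor is small. What is left lies in the union of a square $S(\Lambda I)$, with $\Lambda$ fixed, and a fixed Stolz angle at $1$. By \eqref{bho},
$$
\|f\|^p\lesssim m(\Lambda I)+\sum_{j\ge0}2^{-2\ell pj}t(2^jI)\lesssim m(\Lambda I).
$$
Since $|f|\gtrsim1$ on $S(2\Lambda I)$, the claim follows for short arcs. For long arcs it is trivial.
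\end{proof}

Increase $\beta$ so that also $m(2^jI)\lesssim2^{j\beta}m(I)$, and fix $k\in\N$ with $(2k+2)p>\beta$. Let $\mathcal V(I)$ consist of the bounded real functions $g$ that vanish off $I$ and have Fourier coefficients $\widehat g(j)=0$ for $|j|\le k$. For such $g$, the function $f=\mathcal Cg$ is analytic off $\overline I$, satisfies $f(1/\overline z)=-\overline{f(z)}$, and vanishes to order at least $k+1$ at $0$ and $\infty$.

Suppose that $|I|\le\frac1{100}$, let $\z_I$ be the center of $I$, and assume that $|f|\le\Gamma$ on the circle $|z-\z_I|=10|I|$. The maximum principle for $f(z)(z-\z_I)^{2k+2}z^{-k-1}$ gives
\begin{equation}\label{decay}
|f(z)|\lesssim\Gamma\left(|I|/|z-\z_I|\right)^{2k+2},\quad|z-\z_I|\ge10|I|,\quad|z|\le2.
\end{equation}
Since $u=0$ on $\T\setminus\overline I$, on $\D\setminus S(20I)$ the function $u$ obeys the same bound with the extra factor $(1-|z|)/|z-\z_I|$. Split each region $|z-\z_I|\asymp2^j|I|$ according to whether this factor is small, and sum over $j$. For every $\delta>0$ we get
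\begin{equation}\label{far}
\int_{\D\setminus S(20I)}|u|^p\om\,dA\le\Gamma^p\big(\delta m(I)+C_\delta t(I)\big).
\end{equation}

In the rest of this section $1<p<\infty$.

\begin{lemma}\label{le:necAinf}
The condition \eqref{Ainf} holds.
\end{lemma}

\begin{proof}
We may assume $|I|\le\frac1{100}$. Let $\xi$ be an endpoint of $3I$, and define the real function $\Psi$ on $\T$ by $i\Psi(\z)=(\z+\xi)/(\z-\xi)$. If $P$ is a trigonometric polynomial of degree at most $k$, then $(\z-\xi)\z^k(\Psi-P)$ is a polynomial of degree at most $2k+1$ with modulus $2$ at $\xi$. Hence $\int_E|\Psi-P|\gtrsim1$. By the Hahn--Banach theorem, there is $g\in\mathcal V(I)$ with $|g|\le\one_E$ and $|\int g\Psi|\gtrsim1$.

Put $f=\mathcal Cg$. Then $|f(\xi)|\gtrsim1$, and $|f'|\lesssim1/|I|$ near $\xi$. So $|f|\gtrsim1$ on a Carleson square at $\xi$ of size comparable to $|I|$, and $\|f\|^p\gtrsim m(I)$ by Lemma~\ref{le:doubling}. On $T(J)$, the Poisson formula gives $|u|^p\le C_N\av{\one_E}_{3J^{(N)}}+C2^{-Np}$. By \eqref{conj}, \eqref{fub} and \eqref{far} with $\Gamma\lesssim1$,
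$$
m(I)\lesssim C_N\,\omg_I(E)+(2^{-Np}+\delta)m(I)+C_\delta t(I).
$$
Choose $N$ large and $\delta$ small, and note that $t(I)\lesssim\omg_I(E)$.
\end{proof}

Let $\sigma$ be as in Lemma~\ref{le:Ainf}, and put $\g=p/\sigma$. Increase $k$ and $K$ so that $(2k+2)\g>1$ and $K>1/\g$.

\begin{lemma}\label{le:bdry}
Let $|I|\le\frac12$ and $W=\omg_I$, and let $g\in\mathcal V(I)$ be smooth. Then
$$
W(J)G(J)^p\lesssim\int_I|g|^pW\quad\text{for every arc }J\subset I.
$$
\end{lemma}

\begin{proof}
Let $f=\mathcal Cg$ and $\Gamma^\g=|I|^{-1}\int_\T|f|^\g$. If $|I|\le\frac1{100}$, the symmetry of $f$ and the subharmonicity of $|f|^\g$ on discs of radius $|I|$ give $|f|\lesssim\Gamma$ on $|z-\z_I|=10|I|$. By \eqref{decay}, there is a fixed $\Lambda\ge100$ such that $\int_{\T\setminus\Lambda I}|f|^\g\le\frac12|I|\Gamma^\g$. For longer arcs $\Lambda I=\T$, and this is trivial.

Let $I'\supset\Lambda I$ be the union of one or two adjacent dyadic arcs of equal length, with $|I'|\asymp|I|$. Their Carleson squares cover $S(20I)$. We have $\Gamma^\g\lesssim\av{|f|^\g}_{I'}$, and $|f|\lesssim\Gamma$ on $\T\setminus I'$. Thus on $I'$ the function $\M|f|^\g$ is comparable to the maximal function taken over subarcs of $I'$. Muckenhoupt's theorem in $L^\sigma(I',W)$ gives
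$$
X:=\int_{I'}(\M|f|^\g)^{p/\g}W\lesssim\int_{I'}|f|^pW\asymp\sum_{J\subset I'}t(J)\av{|f|^p}_J.
$$
Here and below $J$ runs over the dyadic subarcs of the arcs forming $I'$. Put $Y=\int_I|g|^pW$. Lemma~\ref{le:G}(i) and the M.~Riesz theorem yield
$$
\sum_{J\subset I'}t(J)G^*(J)^p\lesssim X,\qquad m(I)\Gamma^p\lesssim X,\qquad t(I)\Gamma^p\lesssim t(I)\av{|g|^p}_I\lesssim Y.
$$
The second inequality in Lemma~\ref{le:G}(ii), together with \eqref{fub}, now gives
$$
X\lesssim\|f\|^p+C_NY+2^{-Np}X.
$$
The first one, together with \eqref{conj}, \eqref{fub} and \eqref{far}, gives
$$
\|f\|^p\lesssim\|u\|^p\lesssim C_{N,\delta}Y+(2^{-Np}+\delta)X.
$$
Since $X<\infty$, it follows that $X\lesssim Y$. Finally, $W(J)G(J)^p\lesssim X$ for every arc $J\subset I$, by Lemma~\ref{le:G}(i).
\end{proof}

The last step is a local and uniform version of the necessity part of Adams' theorem \cite{Ad}. For a weight $W$ on $I$, write
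$$
\theta(J)=|J|\,W(J)^{-1/p},\qquad\|h\|_*=\Big(\int_I|h|^{p'}W^{1-p'}\Big)^{1/p'}.
$$

\begin{lemma}\label{le:factor}
Let $|I|\le\frac12$ and $n\ge0$, and let $W\in L^1(I)$ satisfy $\inf W>0$. Suppose that, for some $B>0$,
\begin{enumerate}
\item[\rm(a)] $\theta(L)\le B(|J|/|L|)^K\theta(J)$ for all arcs $L\subset J\subset I$;
\item[\rm(b)] for each arc $J\subset I$ and each bump $\phi$ for $J$ of size one, there is a polynomial $R$ of degree less than $n$ with $\|\phi-R\|_*\le B\theta(J)$.
\end{enumerate}
Then $[W/|Q|^p]_{A_p(I)}\le C(p,n,K,B)$ for some polynomial $Q$ of degree $n$.
\end{lemma}

\begin{proof}
If $n=0$, then $R=0$, and (b) applied to $\eta_J$ is the $A_p$ condition. Let $n\ge1$. By induction, it suffices to find $a\in\D$ such that $W'=W/|\z-a|^p$ satisfies (a) and (b) with $n-1$ and a controlled constant.

By (a), $W$ is doubling on $I$. H\"older's inequality gives $\av{|h|}_J\,\theta(J)\le\|h\one_J\|_*$. In particular, polynomials of bounded degree satisfy
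\begin{equation}\label{low}
|R|_J\,\theta(J)\lesssim\|R\one_J\|_*.
\end{equation}
In this proof, dyadic arcs are those obtained by repeatedly bisecting $I$.

\emph{Step 1: choice of $a$.} Let $\Lambda$ be a large constant. Call a dyadic arc $J$ admissible if some polynomial $R\ne0$ of degree less than $n$ satisfies
$$
\|R\one_{I\setminus3J}\|_*\le\Lambda|R|_J\theta(J).
$$
The arc $I$ is admissible. Very short arcs are not, by \eqref{low}, because $\theta(J)\le|J|^{1/p'}(\inf W)^{-1/p}$. Take a shortest admissible arc $J_0$, with a corresponding $R$ normalized by $|R|_{J_0}=1$, and put $\theta_0=\theta(J_0)$.

Cover $3J_0\cap I$ by at most six dyadic arcs $L_i$ of length $|J_0|/2$, and let $\chi_i$ be the partition of unity from the proof of Lemma~\ref{le:G}(iii). By (b), there are polynomials $R_i$ with $\|R\chi_i-R_i\|_*\le C\theta_0$, where $C$ does not depend on $\Lambda$. Since $\chi_i$ vanishes off $3L_i$ and $L_i$ is not admissible, $|R_i|_{J_0}\le C/\Lambda$. Fix $\Lambda$ so that $\sum|R_i|_{J_0}\le\frac12$. Then $R_0=R-\sum R_i$ satisfies $|R_0|_{J_0}\ge\frac12$ and
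$$
\|R_0\|_*\le\Big\|R\Big(1-\sum\chi_i\Big)\Big\|_*+\sum\|R\chi_i-R_i\|_*\lesssim\theta_0.
$$
Choose $a$ on the arc $(1-|J_0|)J_0$ with $|R_0(a)|\gtrsim1$. After renormalization,
\begin{equation}\label{R0}
R_0(a)=1,\qquad\|R_0\|_*\lesssim\theta_0.
\end{equation}

\emph{Step 2: the mass of $W'$.} Let $J_0\subset J_1\subset\dots\subset I$ be the dyadic ancestors of $J_0$, and put $\theta_j=\theta(J_j)$. The quarters of the arcs $J_i$ farthest from $J_{i-1}$ are pairwise disjoint, and they lie outside $3J_j$ when $i\ge j+2$. So \eqref{low} gives, for every $R$ of degree less than $n$,
\begin{equation}\label{tail}
|R|_{J_0}^{p'}\sum_{i\ge j+2}\theta_i^{p'}\lesssim\|R\one_{I\setminus3J_j}\|_*^{p'}.
\end{equation}
We claim that $\sum_{i\ge j}\theta_i^{p'}\lesssim\theta_j^{p'}$ for all $j$. By (b), there is $R$ with $\|\eta_{J_j}-R\|_*\lesssim\theta_j$, and then $|1-R|_{J_0}\lesssim\theta_j/\theta_0$ by \eqref{low}. If $\theta_j/\theta_0$ is sufficiently small, then $|R|_{J_0}\ge\frac12$, and \eqref{tail} proves the claim. Otherwise $\theta_0\lesssim\theta_j$, and we apply \eqref{tail} to $R_0$ with the index $0$.

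The claim implies $\theta_i\lesssim\rho^{i-j}\theta_j$ for $i\ge j$ and some fixed $\rho<1$. Therefore $\sum_{i\le j}\theta_i^{-p}\lesssim\theta_j^{-p}$. With $d(J)=\sup_J|\z-a|$, we deduce
\begin{equation}\label{Wprime}
W'(J)\asymp W(J)/d(J)^p\quad\text{for all arcs }J\subset I.
\end{equation}
This is clear if $|\z-a|\ge d(J)/2$ on $J$. Otherwise $d(J)\asymp|J|\asymp|J_j|$ for some $j$, and $W'(J)\lesssim\sum_{i\le j}W(J_i)/|J_i|^p\lesssim\theta_j^{-p}\asymp W(J)/d(J)^p$. Thus the function $\theta'$ associated with $W'$ satisfies $\theta'(J)\asymp d(J)\theta(J)$, and (a) holds for $W'$.

\emph{Step 3: lowering the degree.} Let $\phi$ be a bump for $J$ of size one. Then $\psi=(\z-a)\phi$ is a bump of size $\lesssim d(J)$, so $\|\psi-R\|_*\lesssim\theta'(J)$ for some $R$ of degree less than $n$. We show that
\begin{equation}\label{Ra}
|R(a)|\,\theta_0\lesssim\theta'(J).
\end{equation}
If $3J$ misses a subarc of $J_0$ of length $|J_0|/4$, this follows from \eqref{low} on that subarc. Otherwise $3J$ meets $J_0$ and $|J_0|\lesssim|J|$. Let $P$ be the Taylor polynomial of $\phi$, in the variable $\z$ and of degree $K-1$, at the center of $J_0$. Then $|\phi-P|\lesssim(|J_0|/|J|)^K$ on $J_0$. The polynomial $R-(\z-a)P$ takes the value $R(a)$ at $a$, and hence
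$$
|R(a)|\,\theta_0\lesssim\av{|R-(\z-a)P|}_{J_0}\theta_0\lesssim\|\psi-R\|_*+|J_0|\left(|J_0|/|J|\right)^K\theta_0\lesssim\theta'(J),
$$
by (a) and $|J_0|\le d(J)$. This proves \eqref{Ra}.

Now write $R-R(a)R_0=(\z-a)R'$, where $R'$ has degree less than $n-1$. By \eqref{R0} and \eqref{Ra},
$$
\|(\z-a)(\phi-R')\|_*\le\|\psi-R\|_*+|R(a)|\,\|R_0\|_*\lesssim\theta'(J).
$$
This is (b) for $W'$.
\end{proof}

To finish the proof of Theorem~\ref{th:main}, let $W=\omg_I$. It is bounded below on $I$, and it satisfies (a) by Lemma~\ref{le:Ainf}, since $K>\sigma/p$. If $\phi$ is a bump for $J\subset I$ of size one, Lemma~\ref{le:bdry} gives
$$
\left|\int_Ig\,\z^{-k}\phi\right|\lesssim\theta(J)\,\|g\|_{L^p(I,W)}
$$
for smooth $g\in\mathcal V(I)$. This extends to all complex $g\in L^p(I,W)$ with $\widehat g(j)=0$ for $|j|\le k$. Indeed, these conditions define a closed subspace of finite codimension, in which the smooth functions supported in $I$ are dense. By the Hahn--Banach theorem, $\|\z^{-k}\phi-P\|_*\lesssim\theta(J)$ for some trigonometric polynomial $P$ of degree at most $k$. Thus (b) holds with $n=2k+1$ and a constant independent of $I$. Lemma~\ref{le:factor} gives (ii).\hfill$\Box$

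\section{Proofs of Theorem~\ref{th:small} and Corollaries~\ref{co:closed} and~\ref{co:john}}\label{sec:rest}

\begin{proof}[Proof of Theorem~\ref{th:small}]
Assume (iii). Then $\omg_I\gtrsim M(I)$ on $I$, so \eqref{Ainf} holds. By \eqref{U},
$$
\|U^*\|^p\le\sum_Jm(J)U(J)^p\lesssim\|u\|^p.
$$
Proposition~\ref{pr:BGS} gives (i). This argument works for all $0<p<\infty$. The closed graph theorem shows that (i) implies (ii).

Assume (ii). By Lemma~\ref{le:doubling} and \eqref{bho}, it suffices to prove (iii) for dyadic $I$ with $|I|\le\frac1{100}$. Let $k$ be as in \eqref{far}. Choose dyadic arcs $L_{i0}\subset I$, $1\le i\le2k+2$, of a common length comparable to $|I|$, such that the arcs $100L_{i0}$ are disjoint. For $0\le j<N$, let $L_{i,j+1}$ be a half of $L_{ij}$ with $m(L_{i,j+1})\le m(L_{ij})/2$. Since $p\le1$, the numbers $b_{ij}=m(L_{ij})/|L_{ij}|^p$ are nonincreasing in $j$. Also $b_{i0}\asymp b:=m(I)/|I|^p$.

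The space $\mathcal V(I)$ is defined by $2k+1$ real conditions. Hence it contains a function $g=\sum_ic_i\one_{L_{iN}}/|L_{iN}|$ with $\max|c_i|=1$. Put $f=\mathcal Cg$ and
$$
Z=\sum_i|c_i|^p\sum_{j=0}^Nb_{ij}\gtrsim b.
$$
Let $J_{ij}$ be an arc of length $|L_{ij}|$ at distance $10|L_{ij}|$ from $L_{ij}$. The squares $S(J_{ij})$ have bounded overlap, and on $S(J_{ij})$ we have
$$
|f|\ge c|c_i|/|L_{ij}|-C/|I|.
$$
Summation gives $Z\lesssim\|f\|^p+b$. Taking $|c_i|=1$ and $j$ large but fixed gives $b\lesssim\|f\|^p$. Thus $Z\lesssim\|f\|^p$ for large $N$.

Next we estimate $u$. The Poisson integral of $\one_{L_{iN}}/|L_{iN}|$ is at most $1/|L_{iN}|$. The integral of its $p$th power over $S(3L_{iN})$ is therefore $\lesssim b_{iN}\le N^{-1}\sum_jb_{ij}$. On the rest of $S(20I)$, at distance comparable to $|L_{ij}|$ from $L_{iN}$, it is $\lesssim(1-|z|)/|L_{ij}|^2$. This region contributes at most $\delta b_{ij}+C_{N,\delta}t(I)/|I|^p$. Together with \eqref{far}, where $\Gamma\lesssim1/|I|$, we obtain
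$$
Z\lesssim\|u\|^p\lesssim(N^{-1}+\delta)Z+C_{N,\delta}\,t(I)/|I|^p.
$$
For large $N$ and small $\delta$ this yields $b\lesssim t(I)/|I|^p$, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:closed}]
By Theorem~\ref{th:main}, we only need to extend \eqref{conj} from polynomials to all $f$ with $u\in a^p_\om$. This is immediate if harmonic polynomials are dense. Assume \eqref{div}, and put $\rho=1-2^{-j}$ and $u_\rho(z)=u(\rho z)$. Then
$$
\|u_\rho\|^p\le\sum_{|J|>2^{-j}}t(J)U(J)^p+\sum_{|J|=2^{-j}}m(J)U(J)^p.
$$
By \eqref{U} and \eqref{div}, the last sum tends to zero along a subsequence. Apply \eqref{conj} to $f(\rho z)$ along it, and use Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:john}]
Let $\varphi$ map $\D$ conformally onto $D$. By Koebe's theorem, $\om=(d\circ\varphi)^\alpha|\varphi'|^2$ has bounded hyperbolic oscillation, and $t(I)\asymp\rho(I)^{2+\alpha}$, where $\rho(I)=|I||\varphi'(z_I)|$. By \cite[Theorem~5.2]{Po}, $D$ is a John domain if and only if, for some $c>0$,
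\begin{equation}\label{john}
\rho(J)\lesssim(|J|/|I|)^c\rho(I),\quad J\subset I.
\end{equation}
If this holds, then $\varphi(S(I))$ has diameter $\lesssim\rho(I)$. Hence $m(I)\lesssim t(I)$, and the first part of the proof of Theorem~\ref{th:small} applies.

Conversely, let $a^p_\om$ be closed under conjugation. Then \eqref{Ainf} holds, by Lemma~\ref{le:necAinf} or Theorem~\ref{th:small}. The normalized univalent functions are bounded in $H^{1/4}$ \cite[Chapter~3]{Du}. Apply the nontangential maximal theorem to the Koebe transform of $\varphi$ at $z_I$. It gives a set $E\subset I$ with $|E|\ge|I|/2$ such that
$$
|\varphi(r\z)-\varphi(z_I)|\lesssim\rho(I),\quad\z\in E,\quad1-|I|\le r<1.
$$
A change of variables now gives $m(I)\lesssim\omg_I(E)\lesssim\rho(I)^{2+\alpha}\asymp t(I)$. Consequently, $m$ decreases by a fixed factor from each dyadic arc to its halves. Since $m\asymp\rho^{2+\alpha}$, this implies \eqref{john}.
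\end{proof}

We close this section by weakening the local hypothesis. Suppose only that, for some $\tau>0$, the area averages of $\om$ over the hyperbolic discs $\Delta$ of radius one satisfy $\av{\om}_\Delta\av{\om^{-\tau}}_\Delta^{1/\tau}\le C$. Every B\'ekoll\'e--Bonami weight has this property. Then $\om^\sharp(z)=\av{\om}_{\Delta(z)}$ has bounded hyperbolic oscillation. For a harmonic function $h$ and $q=p\tau/(1+\tau)$,
$$
|h(z)|^p\lesssim\av{|h|^q}_{\Delta(z)}^{p/q}\lesssim\av{|h|^p\om}_{\Delta(z)}/\om^\sharp(z).
$$
Together with \eqref{U} for $\om^\sharp$, this shows that $\om$ and $\om^\sharp$ induce equivalent norms on harmonic functions. Theorems~\ref{th:main} and~\ref{th:small} thus hold for $\om$, with the conditions imposed on $\om^\sharp$.

\section{Counterexamples}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Write $y=1-|z|$, $d=|1-\z|$ and $\ell=\log(e/|I|)$.

(i) Direct integration gives $t(I)/m(I)\asymp1/\ell$, so \eqref{div} holds. It also gives
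$$
\omg_I(\z)\asymp\frac{d^\alpha}{\ell}+\frac{|I|^\alpha}{\ell^2}\asymp\frac{(d+e_I)^\alpha}{\ell},\qquad e_I=|I|\ell^{-1/\alpha}.
$$
Let $k$ be the integer part of $(\alpha+1)/p$. If $(\alpha+1)/p\notin\N$, then $-1<\alpha-kp<p-1$, and the weights $(d+e_I)^{\alpha-kp}$ belong to $A_p$ uniformly. Corollary~\ref{co:closed} then applies with $Q_I=(1+e_I-\z)^k$.

If $\alpha+1=kp$, take $f=i\big(i\frac{1+z}{1-z}\big)^k$, a variant of the example of Hardy and Littlewood \cite{HL} for $p=1/k$. Then $|u|\lesssim y|1-z|^{-k-1}$, and hence $\|u\|^p\lesssim\om_0(\D)<\infty$. On the other hand, $|f|^p\om\asymp\om_0/|1-z|$ near $1$, and this function is not integrable.

(ii) Let
$$
\om(z)=\left(\frac{|1-z|^3}{|1-z|^3+y}\right)^p\om_0(z).
$$
This weight has bounded hyperbolic oscillation. At $z=(1-y)\z$ its first factor is comparable to $\min\{1,d^3/y\}^p+y^{2p}$. Therefore
$$
1/\omg_I(\z)\asymp\min\left\{\ell+\log(2/d),\ \ell^2|I|^{-2p}\right\}.
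$$
Each fixed positive power of the right-hand side is an $A_1$ weight, uniformly in $I$. So Theorem~\ref{th:main}(ii) holds with $Q_I=1$.

Now let $f=\frac{1+z}{1-z}$. Then $0<u\le2y/|1-z|^2$, so $u^p\om\lesssim\om_0$ and $u\in a^p_\om$. However, integration over the region $y\le d^3$ near $1$ gives
$$
\|f\|^p\gtrsim\int_0^{1/2}\frac{dx}{x^p\log(1/x)}=\infty.
$$
Thus $a^p_\om$ is not closed under conjugation.
\end{proof}

\end{document}
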